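\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\AA{\mathcal{A}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\thit}{t_{\mathrm{H}}}
\newcommand{\tmov}{t_{\mathrm{mov}}}
\newcommand{\estart}[2]{\mathbb{E}_{#2}\!\left[#1\right]}
\newcommand{\prstart}[2]{\mathbb{P}_{#2}\!\left(#1\right)}

\begin{document}

\title{\bf Mixing times and a single moving target}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sousi and Winkler proved that the mixing time of a finite irreducible Markov chain is equivalent to the largest expected time needed to hit a large moving set. We give a simpler proof using one explicit target: the set of states where the current law of the chain has low density. The hard direction becomes a two-line induction. We also give short proofs of their two theorems on moving points, namely that a point on the torus survives longest by keeping still, and that on some transitive graphs it does not.
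\newline
MSC 2020 \emph{subject classifications.} Primary 60J10; Secondary 60J27.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A Markov chain that mixes quickly cannot avoid a large set for long. Converses to this statement form a well-developed part of the theory of mixing times, for which we refer to \cite{AF} and \cite{LPW}.

We first set up the notation and recall the results that lead to moving targets.

Throughout, $(X_t)_{t\geq0}$ is an irreducible Markov chain on a finite set $\Omega$, its transition matrix is $P$ and its stationary distribution is $\pi$. With $\|\mu-\nu\|=\max_{S\subseteq\Omega}(\mu(S)-\nu(S))$ denoting total variation distance, put
\[
d(t)=\max_x\|P^t(x,\cdot)-\pi\|,\qquad \tmix(\delta)=\inf\{t\geq0: d(t)\leq\delta\},\qquad \tmix=\tmix(1/4).
\]
The notation $f\asymp_\alpha g$ means that $cf\leq g\leq Cf$ for positive constants $c,C$ depending only on $\alpha$. Both $f$ and $g$ may be infinite.

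Let $\thit(\alpha)$ be the largest expected hitting time, from any state, of a set of stationary measure at least $\alpha$. Following work of Aldous~\cite{Aldous}, it was shown by Oliveira~\cite{Oliveira} and by Peres and Sousi~\cite{PS} that lazy reversible chains satisfy $\tmix\asymp_\alpha\thit(\alpha)$ when $\alpha<1/2$. Griffiths, Kang, Oliveira and Patel~\cite{GKOP} added the case $\alpha=1/2$. Reversibility cannot be dropped, as a biased walk on a cycle shows. Kindler suggested that for general chains the set should be allowed to move, and Sousi and Winkler~\cite{SW} confirmed this.

To state their result, let $\AA(\alpha)$ consist of all sequences $A=(A_t)_{t\geq0}$ of subsets of $\Omega$ with $\pi(A_t)\geq\alpha$ for every $t$, and set
\[
\tau_A=\inf\{t\geq0:X_t\in A_t\},\qquad \tmov(\alpha)=\sup_{x\in\Omega,\,A\in\AA(\alpha)}\estart{\tau_A}{x}.
\]

\begin{theorem}[Sousi and Winkler]\label{thm:main}
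If $0<\alpha<1/2$, then $\tmix\asymp_\alpha\tmov(\alpha)$ for all finite irreducible chains.
\end{theorem}

No reversibility, laziness or aperiodicity is assumed. The constants depend on $\alpha$, as they do in the proof in \cite{SW}, and Remark~\ref{rem:alpha} shows that they must.

The hard direction is to bound $\tmix$ by $\tmov(\alpha)$. The only earlier proof we know is that of \cite{SW}. It fixes a time at which the chain is not mixed, picks a set witnessing this, and builds a target from level sets of the probability of ending in that set. It then derives a contradiction from the strong Markov property and the choice of an auxiliary constant. Our target also consists of level sets, but we take those of the density of the chain itself. This makes the terminal time, the witnessing set, the strong Markov property and the contradiction unnecessary, and one target controls the distance to stationarity at all times.

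\begin{proposition}\label{pro:target}
Fix $x\in\Omega$ and $\alpha\in(0,1)$, and let
\[
L_t=\{y\in\Omega:\ (1-\alpha)P^t(x,y)\leq\pi(y)\}.
\]
Then $L\in\AA(\alpha)$, and for every $t\geq0$
\[
\|P^t(x,\cdot)-\pi\|\leq\alpha+\prstart{\tau_L>t}{x}.
\]
\end{proposition}

Proposition~\ref{pro:target} and Theorem~\ref{thm:main} are proved from first principles in Section~\ref{sec:moving}.

\begin{remark}
The proof keeps the mass that has already met the target below a multiple of $\pi$. This is akin to the filling rule of Baxter and Chacon~\cite{BC}, used in \cite{Aldous,PS}, which stops mass subject to the quota $\pi$. Here the mass keeps moving, and neither randomization nor a recursive construction is needed. A bound of a similar shape, $\alpha+\thit(\alpha)/t$, appears in \cite[Lemma~1]{Oliveira} for the tail of a stationary stopping time.
\end{remark}

The other two theorems of \cite{SW} concern targets consisting of one point. They are independent of Theorem~\ref{thm:main}, and their proofs can be simplified as well. The first says that on the torus such a target gains nothing by moving.

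\begin{theorem}[Sousi and Winkler]\label{thm:torus}
Let $a=(\lfloor n/2\rfloor,\ldots,\lfloor n/2\rfloor)\in\Z_n^d$. For every $f:\N\to\Z_n^d$ and every $t$, the lazy simple random walk on $\Z_n^d$ satisfies
\[
\prstart{X_s\neq f(s)\text{ for }1\leq s\leq t}{0}\leq\prstart{X_s\neq a\text{ for }1\leq s\leq t}{0}.
\]
\end{theorem}

The original proof uses a sequence of polarizations and a rearrangement inequality of Burchard and Schmuckenschl\"ager. In Section~\ref{sec:torus} we compare two renewal equations instead. This method is due to Moreau, Oshanin, B\'enichou and Coppey~\cite{MOBC}, who used it to prove the ``Pascal principle'' for moving traps on $\Z^d$; see also \cite[Section~2.4]{DGRS}. What we add is the observation that it applies to a single walk on the torus, because $a$ is a least likely position at every time.

The last theorem answers the cat and mouse question of \cite[Chapter~4, Open Problem~20]{AF}. For a function $f$ of time with values in the state space, write $\tau_f=\inf\{t\geq0:X_t=f(t)\}$.

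\begin{theorem}[Sousi and Winkler]\label{thm:example}
There is a finite transitive graph $G=(V,E)$ on which both the lazy walk and the continuous time walk with jump rate $1$ satisfy
\[
\max_{x,y}\estart{\tau_y}{x}<\sup_{x,\,f:\R_+\to V}\estart{\tau_f}{x}.
\]
\end{theorem}

We prove this in Section~\ref{sec:example}. From \cite{SW} we keep the idea of a ring of clusters with rarely used shortcuts, and the strategy of moving once. Our graph is a simpler one. It serves for both walks, and none of its hitting times has to be computed exactly.

\section{The low-density target}
\label{sec:moving}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:target}}]
We have $\pi(L_t^c)\leq(1-\alpha)P^t(x,L_t^c)\leq1-\alpha$, so $L\in\AA(\alpha)$. Define
\[
\nu_t(y)=(1-\alpha)\,\prstart{X_t=y,\ \tau_L\leq t}{x},\qquad \nu_{-1}=0.
\]
Then $\nu_t\leq\pi$, by induction on $t$. Indeed, for $y\in L_t$ the definition of $L_t$ gives $\nu_t(y)\leq\pi(y)$. For $y\notin L_t$ the event $X_t=y$ excludes $\tau_L=t$, and so
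\[
\nu_t(y)=(\nu_{t-1}P)(y)\leq(\pi P)(y)=\pi(y).
\]
Since also $\nu_t\leq P^t(x,\cdot)$, every set $S$ satisfies
\[
P^t(x,S)-\pi(S)\leq P^t(x,S)-\nu_t(S)\leq1-\nu_t(\Omega)\leq\alpha+\prstart{\tau_L>t}{x}.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Fix $\epsilon>0$, depending only on $\alpha$, with $\alpha\pm\epsilon\in(0,1/2)$. We claim that
\begin{equation}\label{eq:twosided}
\epsilon\,\tmix(\alpha+\epsilon)\ \leq\ \tmov(\alpha)\ \leq\ \epsilon^{-1}\,\tmix(\alpha-\epsilon).
\end{equation}
In each inequality we may assume that the larger side is finite.

By Proposition~\ref{pro:target} and Markov's inequality, $d(t)\leq\alpha+\tmov(\alpha)/(t+1)$. Taking $t=\lfloor\tmov(\alpha)/\epsilon\rfloor$ gives the first inequality.

The second is the usual argument by repeated trials, as in \cite{SW}. If $t=\tmix(\alpha-\epsilon)$ and $A\in\AA(\alpha)$, then $P^t(y,A_s)\geq\epsilon$ for all $y$ and $s$. Thus each block of $t$ steps ends in the target with conditional probability at least $\epsilon$, and $\estart{\tau_A}{x}\leq t/\epsilon$.

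The theorem follows from \eqref{eq:twosided} and the standard fact that $\tmix(\delta)\asymp_\delta\tmix$ for $0<\delta<1/2$, whose proof we recall. Let $\Pi$ be the matrix with all rows equal to $\pi$. Then $2d(t)$ is the $\ell^\infty$ operator norm of $P^t-\Pi$, and $P^{kt}-\Pi=(P^t-\Pi)^k$ for $k\geq1$. Hence $\tmix(\delta')\leq k\,\tmix(\delta)$ whenever $(2\delta)^k\leq2\delta'$.
\end{proof}

\begin{remark}\label{rem:alpha}
Neither constant in Theorem~\ref{thm:main} can be made independent of $\alpha$. For the chain on $n\geq3$ states with $P(x,y)=1/n$ we have $\tmix=1$ and $\tmov(1/n)=n$. For the other direction, let $0<\delta<1$ and take
\[
P=\begin{pmatrix}0&1\\1-\delta&\delta\end{pmatrix},\qquad\text{so that}\qquad \pi(1)=\frac{1-\delta}{2-\delta}<\frac12.
\]
If $\pi(1)<\alpha\leq1/2$, then every set of measure at least $\alpha$ contains state $2$, and $\tmov(\alpha)=1$. However $d(t)=\pi(2)(1-\delta)^t$, so $\tmix\to\infty$ as $\delta\to0$. This example also shows that the theorem is false at $\alpha=1/2$.
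\end{remark}

\section{A moving point on $\Z_n^d$}
\label{sec:torus}

This section contains the proof of Theorem~\ref{thm:torus}. We write $p_t(y)=\prstart{X_t=y}{0}$ for the lazy simple random walk on $\Z_n^d$. The only estimate needed is the following well-known one.

\begin{lemma}\label{lem:kernel}
For all $t$ and $y$ we have $p_t(a)\leq p_t(y)\leq p_t(0)$.
\end{lemma}

\begin{proof}[{\bf Proof}]
At each time the walk chooses a uniform coordinate and makes a lazy step in it. Given these choices, the coordinates are independent lazy walks on $\Z_n$. So it is enough to show, for $d=1$, that the even function $p_t$ is non-increasing in the distance from $0$. This is clear for $t=0$. For $0\leq k<\lfloor n/2\rfloor$ we have
\[
4\big(p_{t+1}(k)-p_{t+1}(k+1)\big)=\big(p_t(k-1)-p_t(k+1)\big)+\big(p_t(k)-p_t(k+2)\big).
\]
In each bracket on the right the first point is at least as close to $0$ as the second, so the claim follows by induction.
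\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:torus}}]
Let $u_t=p_t(0)$. Then $u_0=1$, and $u_{t+1}\leq u_t$ by Lemma~\ref{lem:kernel}, since $u_{t+1}$ is an average of values of $p_t$. Let $T_f=\inf\{s\geq1:X_s=f(s)\}$ and define $T_a$ likewise. Decomposing at the first collision and using Lemma~\ref{lem:kernel} twice, we get for $t\geq1$
\[
\sum_{s=1}^t\prstart{T_a=s}{0}u_{t-s}=p_t(a)\leq p_t(f(t))\leq\sum_{s=1}^t\prstart{T_f=s}{0}u_{t-s}.
\]
Put $\Delta_s=\prstart{T_f\leq s}{0}-\prstart{T_a\leq s}{0}$, so that $\Delta_0=0$. After summation by parts the last display reads
\[
\Delta_t\geq\sum_{s=1}^{t-1}(u_{t-s-1}-u_{t-s})\,\Delta_s.
\]
The coefficients are nonnegative, so $\Delta_t\geq0$ for all $t$ by induction.
\end{proof}

\section{When it pays to move}
\label{sec:example}

We now turn to Theorem~\ref{thm:example}. We define the graph, show that its largest hitting time is attained between two nearby vertices, and then let the target exploit this.

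\begin{definition}
Let $G_n$ be the Cayley graph of $\Z_{20}\times\Z_n$ whose generators are $(10,0)$ and all $(\pm1,b)$ with $b\in\Z_n$. We call $C_i=\{i\}\times\Z_n$ the $i$-th cluster.
\end{definition}

Thus consecutive clusters are completely joined, and opposite clusters are joined by a perfect matching. Being a Cayley graph, $G_n$ is transitive. Set $y=(0,0)$ and $z=(5,0)$.

\begin{lemma}\label{lem:near}
Let $h(v)=\estart{\tau_y}{v}$ for simple random walk on $G_n$. If $n$ is large enough, then any vertex $x$ maximizing $h$ is at distance at most $3$ from $y$ and at least $5$ from $z$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $g(i)$ be the average of $h$ over $C_i$ minus its average over $C_0$. Then $g(0)=0$, and for $i\neq0$ averaging the equation $h=1+Ph$ over $C_i$ gives
\[
g(i)=1+\frac{n\,g(i-1)+n\,g(i+1)+g(i+10)}{2n+1}.
\]
As $n\to\infty$ this linear system converges to the nonsingular system for the hitting time of $0$ on the cycle $\Z_{20}$. Hence $g(i)\to i(20-i)$ for $0\leq i<20$. So for large $n$ the average of $h$ over $C_{10}$ is strictly larger than its average over any other cluster.

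If $i\neq0,10$, then permuting the second coordinate in the same way in $C_i$ and $C_{i+10}$ is an automorphism fixing $y$. Therefore $h$ is constant on $C_i$, and cannot attain its maximum there. It follows that $x\in C_0\cup C_{10}$. The path $(10,b),(0,b),(1,0),(0,0)$ shows that $x$ is within distance $3$ of $y$. Modulo $10$, each step changes the first coordinate by at most $1$, so $x$ is at distance at least $5$ from $z$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:example}}]
Take $G=G_n$ and $x$ as in Lemma~\ref{lem:near}. The expected hitting times of $y$ are $2h$ for the lazy walk and $h$ for the continuous time walk. By transitivity, in both cases $H=\estart{\tau_y}{x}$ is the maximum hitting time.

Let $f(t)=z$ for $t<r$ and $f(t)=y$ for $t\geq r$, where $r>0$ is chosen below, and let $\sigma=\inf\{t\geq r:X_t=y\}$. Then $\sigma\geq\tau_y+(r-\tau_y)^+$, and $\tau_f=\sigma$ unless $\tau_z<r$. Given the path up to time $r$, the expectation of $\sigma$ is at most $r+H$. Therefore
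\begin{equation}\label{eq:gain}
\estart{\tau_f}{x}-H\ \geq\ \estart{(r-\tau_y)^+}{x}-(r+H)\,\prstart{\tau_z<r}{x}.
\end{equation}

For the lazy walk take $r=4$. By Lemma~\ref{lem:near}, the first term on the right is positive and the second vanishes.

For the continuous time walk take $r\leq1$. The walk follows a shortest path to $y$ by time $r/2$ with probability at least $cr^3$, where $c>0$ does not depend on $r$. To reach $z$ before time $r$ it must jump at least five times, which has probability at most $r^5$. So the right-hand side of \eqref{eq:gain} is at least $cr^4/2-(1+H)r^5$, which is positive for small $r$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Aldous}
D.~J. Aldous.
\newblock Some inequalities for reversible Markov chains.
\newblock {\em J. London Math. Soc. (2)}, 25(3):564--576, 1982.

\bibitem{AF}
D.~Aldous and J.~Fill.
\newblock {\em Reversible Markov Chains and Random Walks on Graphs}.
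\newblock Unfinished monograph, 2002.

\bibitem{BC}
J.~R. Baxter and R.~V. Chacon.
\newblock Stopping times for recurrent Markov processes.
\newblock {\em Illinois J. Math.}, 20(3):467--475, 1976.

\bibitem{DGRS}
A.~Drewitz, J.~G\"artner, A.~F. Ram\'irez, and R.~Sun.
\newblock Survival probability of a random walk among a Poisson system of moving traps.
\newblock arXiv:1010.3958.

\bibitem{GKOP}
S.~Griffiths, R.~J. Kang, R.~I. Oliveira, and V.~Patel.
\newblock Tight inequalities among set hitting times in Markov chains.
\newblock arXiv:1209.0039.

\bibitem{LPW}
D.~A. Levin, Y.~Peres, and E.~L. Wilmer.
\newblock {\em Markov Chains and Mixing Times}.
\newblock American Mathematical Society, Providence, RI, 2009.

\bibitem{MOBC}
M.~Moreau, G.~Oshanin, O.~B\'enichou, and M.~Coppey.
\newblock Lattice theory of trapping reactions with mobile species.
\newblock {\em Phys. Rev. E}, 69:046101, 2004. arXiv:cond-mat/0401190.

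\bibitem{Oliveira}
R.~I. Oliveira.
\newblock Mixing and hitting times for finite Markov chains.
\newblock {\em Electron. J. Probab.}, 17(70):1--12, 2012.

\bibitem{PS}
Y.~Peres and P.~Sousi.
\newblock Mixing times are hitting times of large sets.
\newblock arXiv:1108.0133.

\bibitem{SW}
P.~Sousi and P.~Winkler.
\newblock Mixing times and moving targets.
\newblock arXiv:1210.5236.

\end{thebibliography}

\end{document}
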